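\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\defn}[1]{\emph{#1}}

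\title[Labelled structures and $p$-adic interpolation]
{Labelled structures and $p$-adic analytic interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of labelled structures on $n$ points with a given
monadic second-order property of unary and binary relations is, for every
prime $p$, a $p$-adic analytic function of $n$ on arithmetic progressions,
up to an exponentially small error. This strengthens the periodicity theorem
of Specker and Blatter, and applies for instance to posets, planar graphs and
triangle-free graphs. The proof establishes Kummer congruences of all orders
for every bounded invariant of finite substitution rank. Conversely, every
sequence which can be interpolated in this way is counted by such an
invariant. We also obtain joint interpolation in a second variable, extending
the interpolation which underlies the $p$-adic incomplete gamma function.
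\end{abstract}

\maketitle

\section{Introduction}

Our first aim is to show that $p$-adic analytic interpolation is a general
property of labelled counting sequences, which does not depend on having a
formula or a generating function. Let $\cC$ be a class of finite sets equipped
with a fixed finite list of unary and binary relations. Its
\defn{counting function} $f(n)$ is the number of members of $\cC$ with
underlying set $[n]=\{1,\dots,n\}$. We call $\cC$ \defn{definable} if it is
defined by a sentence of monadic second-order logic, in which one may quantify
over points and over sets of points. Derangements, set partitions, trees,
posets, finite topologies (viewed as preorders), planar graphs, triangle-free
graphs and $3$-colourable graphs are all definable.

\begin{theorem}\label{thm:main}
Let $f$ be the counting function of a definable class and let $p$ be a prime.
There are an integer $h\geq1$ and power series
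$F_0,\dots,F_{h-1}\in\ZZ_p[\![u]\!]$, with coefficients tending to zero, such
that
\begin{equation}\label{eqn:main}
f(a+hu)\equiv F_a(u)\pmod{p^u}
\end{equation}
for $0\leq a<h$ and all $u\in\NN$.
\end{theorem}

Write $h=mp^e$ with $p\nmid m$. The series $F_a$ glue to a locally analytic
function
\[
f_p\colon \ZZ/m\ZZ\times\ZZ_p\to\ZZ_p,
\qquad f_p(n)=\lim_{N\to\infty}f(n+N!)\quad(n\in\NN).
\]
Linear orders, for which $f(n)=n!$ and $f_p=0$, show that the exponent $u$ in
\eqref{eqn:main} cannot be replaced by a superlinear function.

The Specker--Blatter theorem \cite{BS,Specker} states, under the same
hypothesis, that $f$ is eventually periodic modulo every integer. This gives
the existence of the limit $f_p(n)$, but neither a rate of convergence nor any
regularity beyond continuity. Theorem~\ref{thm:main} supplies both, and has the
following consequences.

\begin{corollary}\label{cor:main}
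Let $f$, $p$ and $h$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item If $f$ is $p$-adically continuous, then it extends to a locally analytic
function on $\ZZ_p$.
\item If $v_p(f(n))\to\infty$, then $v_p(f(n))\geq\floor{n/h}$ for all $n$.
\item For each $a$, either $v_p(f(a+hu))\geq u$ for all $u$, or there are
$\xi_1,\dots,\xi_r\in\ZZ_p$ and a periodic function $\pi\colon\NN\to\NN$ such
that
\[
v_p(f(a+hu))=\pi(u)+v_p(u-\xi_1)+\dots+v_p(u-\xi_r)
\]
for all but $O(\log^*N)$ integers $u\leq N$. Here $\log^*$ is the iterated
logarithm.
\end{enumerate}
\end{corollary}

For comparison, $\operatorname{lcm}(1,\dots,n)$ is eventually periodic modulo
every integer but violates (b).

\subsection{Kummer congruences via substitution}

Our second aim is to identify the combinatorial condition responsible for
interpolation. Let $A$ be a structure with a distinguished point, and let
$A[B]$ be the result of substituting a nonempty structure $B$ for this point
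(cf.~\S\ref{sec:prelim}). An \defn{invariant} is a $\CC_p$-valued function $w$
on isomorphism classes of structures. Its \defn{rank} is the rank of the
infinite matrix $\big(w(A[B])\big)_{A,B}$, and its \defn{counting function} is
\[
f_w(n)=\sum_{G\text{ on }[n]}w(G).
\]
The rank of a class is that of its indicator function. Classes of finite rank
were introduced by Blatter and Specker, who showed that they include the
definable ones.

Let $\OO$ be the ring of integers of $\CC_p$ and $\mm$ its maximal ideal. A
polynomial over $\OO$ is \defn{primitive} if it is nonzero modulo $\mm$. Let
$E$ be the shift operator, $(Ef)(n)=f(n+1)$.

\begin{theorem}\label{thm:kummer}
Let $w$ be an $\OO$-valued invariant of finite rank $\ell$. There is a
primitive polynomial $P\in\OO[X]$ of degree at most $p^\ell$ such that
\begin{equation}\label{eqn:kummer}
\big(P(E)^kf_w\big)(n)\equiv0\pmod{p^{\ceil{k/2}}}
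\qquad\text{for all }k,n\in\NN.
\end{equation}
If $w$ is integer-valued, then $P$ may be taken monic with integer
coefficients.
\end{theorem}

Thus one polynomial governs the recurrences modulo all powers of $p$, and the
recurrence modulo $p^k$ has order $O(k)$. There is also a converse, which makes
finite rank an exact description of the sequences that can be interpolated.

\begin{theorem}\label{thm:equiv}
For any function $f\colon\NN\to\CC_p$ the following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is the counting function of a bounded invariant of finite rank.
\item There are a primitive $P\in\OO[X]$ and constants $C>0$ and $0<\rho<1$
such that $|(P(E)^kf)(n)|\leq C\rho^k$ for all $k,n\in\NN$.
\item There are $h\geq1$, $C>0$ and power series $F_0,\dots,F_{h-1}$ over
$\CC_p$, with coefficients tending to zero, such that
$|f(a+hu)-F_a(u)|\leq Cp^{-u}$ for $0\leq a<h$ and $u\in\NN$.
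\end{enumerate}
In particular, a continuous function on $\ZZ_p$ is locally analytic if and only
if its restriction to $\NN$ satisfies \textup{(a)}.
\end{theorem}

\subsection{A second variable}

O'Desky and Richman \cite{OR} constructed a $p$-adic incomplete gamma function
by interpolating $\sum_k\binom nk k!\,y^k$ in both $n$ and $y$. This polynomial
counts permutations of subsets of $[n]$, with $y$ recording the size of the
subset. Our third aim is to do the same for any definable class and any
definable statistic of the following kind.

Fix $d\geq1$ and a monadic second-order formula $\psi(S)$ with one free set
variable. Let $s(G)$ be the number of $d$-element subsets of $G$ which satisfy
$\psi$. For example, $s(G)$ may be the number of edges, triangles, cut vertices
or fixed points. Put
\[
f(n;y)=\sum_{G\in\cC\text{ on }[n]}y^{s(G)}.
\]

\begin{theorem}\label{thm:twovar}
Let $\cC$ be definable and let $p$ be a prime. There is an integer $h\geq1$
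with the following property. For each $0\leq a<h$ and each $\eta\in\ZZ_p$ with
$\eta^p=\eta$ there is $F_{a,\eta}\in\ZZ_p[\![u,z]\!]$, with coefficients
tending to zero, such that
\[
f(a+hu;\,\eta+pz)\equiv F_{a,\eta}(u,z)\pmod{p^u}
\qquad(u\in\NN,\ z\in\ZZ_p).
\]
\end{theorem}

The disks $\eta+p\ZZ_p$ cover $\ZZ_p$, so we obtain a jointly locally analytic
function of $(n,y)$ with no restriction on $y\in\ZZ_p$.

\subsection{Posets, planar graphs and \texorpdfstring{$m$}{m}-values}

The polynomial $P$ in Theorem~\ref{thm:kummer} can often be found by
inspection. In the next theorem $f_p$ is a function on
$\ZZ/(p-1)\ZZ\times\ZZ_p$, as in the classical interpolation of Bernoulli
numbers.

\begin{theorem}\label{thm:examples}
Let $p$ be a prime.
\begin{enumerate}[(a)]
\item Let $f$ count labelled posets, or labelled acyclic digraphs. Then
\[
\sum_{j=0}^k(-1)^j\binom kjf\big(n+j(p-1)\big)\equiv0\pmod{p^{\ceil{k/2}}}
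\qquad(n\geq k).
\]
If $p\geq5$, then Theorem~\ref{thm:main} holds with $h=p-1$, and
$f(n)\equiv f_p(n)\pmod{p^{\ceil{n/2}}}$.
\item For every proper minor-closed class of graphs, Theorem~\ref{thm:main}
holds with $h$ of the form $(p-1)p^e$. If $f$ counts labelled planar graphs and
$p$ is odd, then
\[
\sum_{j=0}^k(-1)^j\binom kjf\big(n+jp^2(p-1)\big)\equiv0\pmod{p^{\ceil{k/2}}}
\qquad(n\geq kp^2).
\]
\end{enumerate}
\end{theorem}

Following \cite{OR}, the \defn{$m$-values} of a function $f$ with $f(0)=1$ are
defined by
\[
\sum_{n\geq0}f(n)\frac{X^n}{n!}=\exp\Big(\sum_{k\geq1}m_k\frac{X^k}k\Big).
\]
It is shown there that, when all $m_k$ lie in $\ZZ_p$, continuity of $f$ is
equivalent to $m_1-m_p\equiv1\pmod p$. O'Desky and Richman ask whether their
criterion extends to other functions, and whether congruences on $m$-values
detect stronger regularity. Applying our method to weighted permutations gives
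the following answer for local analyticity.

\begin{theorem}\label{thm:mvalues}
Let $f\colon\NN\to\CC_p$ satisfy $f(0)=1$ and have all its $m$-values in $\OO$.
The following are equivalent: $f$ is $p$-adically continuous; $f$ extends to a
locally analytic function on $\ZZ_p$; $m_1^p-m_p\equiv1\pmod\mm$.
\end{theorem}

Earlier interpolation theorems for combinatorial sequences usually start from
an explicit generating function or recurrence. This is the approach of Barsky
\cite{Barsky}, of \cite{OR}, and of the recent work of Buckingham
\cite{Buckingham} and Nishibuchi \cite{Nishibuchi}; see also Kallat
\cite{Kallat} on valuations of counts of cycle-restricted permutations. For
posets, the case $k=1$ of Theorem~\ref{thm:examples}(a) is due to Borevich
\cite{Borevich}. The Specker--Blatter theorem has been extended to richer
logics and to other structures \cite{FM03,FM22,FFM}, with eventual periodicity
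as the conclusion.

Three ingredients of our proof come from elsewhere. Combining substitution with
orbit counting is the idea of Blatter and Specker. Inclusion-exclusion over
subgroups of an abelian group was used to prove congruences for particular
sequences by Rota and Sagan \cite{RS}, Gessel \cite{Gessel84} and Sagan
\cite{Sagan}. Expressing Kummer congruences through a linear functional is the
umbral method \cite{Gessel03}. The new step is
Proposition~\ref{prop:universal}, a congruence in a polynomial ring with one
variable for each structure, which holds for every $\OO$-valued invariant. It
turns a single relation modulo $p$ into relations modulo all powers of $p$.

\subsection*{Notation}

Throughout, $\NN=\{0,1,2,\dots\}$ and $0^0=1$. The valuation $v_p$ and the
absolute value on $\CC_p$ are normalized by $v_p(p)=1$ and $|p|=1/p$. A bar
denotes reduction modulo $\mm$. For a normed ring $R$, we write
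$R\langle u\rangle$ for the power series whose coefficients tend to zero,
normed by the largest coefficient. For a sequence $f$ we put
$\|f\|=\sup_n\|f(n)\|$. Note that $\|Q(E)f\|\leq\|f\|$ for every $Q\in\OO[X]$.

\section{Preliminaries}\label{sec:prelim}

This section fixes our conventions on structures and records the one fact from
logic that we need. A general reference is \cite{Libkin}.

\begin{definition}
Fix a finite nonempty set $\Sigma$ of colours. A \defn{structure} on a finite
set $V$ is a function $G\colon V\times V\to\Sigma$. A subset $W\subset V$ is a
\defn{module} if, for each $v\notin W$, the functions $G(v,\cdot)$ and
$G(\cdot,v)$ are constant on $W$.

A \defn{context} is a structure $A$ with a distinguished point $*$. For a
nonempty structure $B$, we obtain $A[B]$ by deleting $*$, inserting a disjoint
copy of $B$, and giving the pairs $(v,b)$ and $(b,v)$ the colours $A(v,*)$ and
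$A(*,v)$ for all $v\in A\setminus\{*\}$ and $b\in B$.
\end{definition}

We use the same letter for a structure and its underlying set. Any finite list
of unary and binary relations is encoded by a suitable $\Sigma$. When
$\Sigma=\{0,1\}$ a structure is a digraph with loops allowed, and a graph is a
symmetric digraph without loops.

A matrix of zeros and ones with rank $\ell$ has at most $2^\ell$ distinct
columns, since a column is determined by its entries in $\ell$ spanning rows.
Hence a class has finite rank exactly when its matrix has finitely many
distinct columns.

For $S\subset B$, the \defn{$q$-type} of $(B,S)$ is the set of monadic
second-order formulas of quantifier rank at most $q$, in one free set variable,
which $S$ satisfies in $B$. For each $q$ there are finitely many $q$-types. Two
pairs have the same $q$-type if and only if the second player wins the
$q$-round monadic second-order Ehrenfeucht--Fra\"iss\'e game on them
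\cite[Ch.~7]{Libkin}. The following lemma is standard.

\begin{lemma}\label{lem:types}
Let $A$ be a context and $S_0\subset A\setminus\{*\}$. The $q$-type of
$(A[B],S_0\cup S)$ is determined by $A$, $S_0$ and the $q$-type of $(B,S)$. In
particular, every definable class has finite rank.
\end{lemma}

\begin{proof}
Suppose $(B,S)$ and $(B',S')$ have the same $q$-type. In the game on $A[B]$ and
$A[B']$, the second player copies each move on $A\setminus\{*\}$ and follows a
winning strategy on $B$ and $B'$, splitting each set move into its two parts.
This wins, because the colours between a point of $A\setminus\{*\}$ and a
substituted point do not depend on the latter. The last assertion is the case
$S_0=S=\varnothing$.
\end{proof}

\section{Kummer congruences via substitution}\label{sec:kummer}

In this section we prove Theorem~\ref{thm:kummer}. For use in
\S\ref{sec:twovar} we allow a finite set $U$ of named points; everywhere else
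$U$ will be empty. A \defn{$U$-invariant} is an $\OO$-valued function $w$ on
structures containing $U$ which is unchanged by isomorphisms fixing $U$
pointwise.

\subsection{A universal congruence}

Let $R=\OO[x_B]$ be the polynomial ring with one variable for each isomorphism
class of nonempty structures.

\begin{definition}
For a $U$-invariant $w$, let $\Lambda_w\colon R\to\OO$ be the $\OO$-linear map
given by
\[
\Lambda_w(x_{B_1}\cdots x_{B_n})=\sum_Gw(G).
\]
The sum is over all structures $G$ on $U\sqcup B_1\sqcup\dots\sqcup B_n$ in
which each $B_i$ is a module carrying its given structure.
\end{definition}

Put $x=\sum_{|B|=1}x_B$. A single point is always a module, so
\begin{equation}\label{eqn:moments}
\Lambda_w(x^n)=\sum_{G\text{ on }U\sqcup[n]}w(G).
\end{equation}

Given $\sigma\colon\FF_p\setminus\{0\}\to\Sigma$, let $\sigma[B]$ be the
structure on $\FF_p\times B$ in which each $\{i\}\times B$ is a copy of $B$,
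and every pair from $\{i\}\times B$ to $\{j\}\times B$ with $i\neq j$ has
colour $\sigma(j-i)$. When $|B|=1$ these are the \defn{circulants} on $\FF_p$,
that is, the structures invariant under translation. Define an $\OO$-algebra
endomorphism $\phi$ and an ideal $J$ of $R$ by
\[
\phi(x_B)=\sum_\sigma x_{\sigma[B]},
\qquad
J=\big(p,\ x_B^p-\phi(x_B):B\text{ nonempty}\big).
\]
Neither $\phi$ nor $J$ depends on $w$, and the next result makes no assumption
on rank.

\begin{proposition}\label{prop:universal}
For every $U$-invariant $w$ and every $k\in\NN$ we have
\[
\Lambda_w(J^k)\subset p^{\ceil{k/2}}\OO.
\]
\end{proposition}

The proof rests on a bound for stabilizers, which uses that a colour depends on
only two points.

\begin{lemma}\label{lem:orbit}
Let $\Gamma=\FF_p^k$, with standard basis $e_1,\dots,e_k$, act on a finite set
$V$. Suppose there are disjoint subsets $V_1,\dots,V_k$ such that $e_i$ fixes
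every point outside $V_i$. If a structure $G$ on $V$ is fixed by none of the
$e_i$, then the size of its orbit is divisible by $p^{\ceil{k/2}}$.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $G$ and let $\pi_i\colon H\to\FF_p$ be the $i$th
coordinate. We claim that each nonzero $\pi_i$ is a multiple of some $\pi_j$
with $j\neq i$.

Suppose not. Then there is $\gamma\in H$ with $\gamma_i=1$, and for any given
$j\neq i$ we can choose it with $\gamma_j=0$. Consider a pair of points of $V$.
If neither lies in $V_i$, then $e_i$ fixes both. Otherwise the pair meets at
most one $V_j$ with $j\neq i$, so $e_i$ agrees on both points with a suitable
$\gamma\in H$. In either case $e_i$ preserves the colour of the pair. Thus
$e_i\in H$, a contradiction.

By the claim, the nonzero $\pi_i$ lie on at most $k/2$ lines in the dual of
$H$. They span this dual, so $\dim H\leq\floor{k/2}$. The orbit has size
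$p^{k-\dim H}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
Since $k-j+\ceil{j/2}\geq\ceil{k/2}$ for $0\leq j\leq k$, it suffices to show,
for every $k$ and every monomial $M$, that $p^{\ceil{k/2}}$ divides
\begin{equation}\label{eqn:product}
\Lambda_w\Big(M\prod_{i=1}^k\big(x_{B_i}^p-\phi(x_{B_i})\big)\Big).
\end{equation}
Let $\Omega$ be the set of structures occurring in the sum which defines
$\Lambda_w(M\prod_ix_{B_i}^p)$. Index the $p$ copies of $B_i$ coming from the
$i$th factor by $\FF_p$, and let $V_i=\FF_p\times B_i$ be their union. Let
$e_i$ translate the first coordinate of $V_i$ by one and fix all other points.
The resulting action of $\Gamma=\FF_p^k$ preserves $\Omega$. It also preserves
$w$, since it fixes $U$.

Let $G\in\Omega$. The colour from a point outside $V_i$ to a point of
$\{j\}\times B_i$ does not depend on the choice of the latter point, and the
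same holds in the opposite direction. The colour from one copy of $B_i$ to
another is constant. It follows that $e_i$ fixes $G$ if and only if $V_i$ is a
module carrying the structure $\sigma[B_i]$ for some, necessarily unique,
$\sigma$. Conversely, in any structure where $V_i$ is such a module, each
$\{j\}\times B_i$ is a module. Therefore, for each $I\subset[k]$,
\[
\Lambda_w\Big(M\prod_{i\in I}\phi(x_{B_i})\prod_{i\notin I}x_{B_i}^p\Big)
=\sum_{\substack{G\in\Omega\\ e_iG=G\text{ for all }i\in I}}w(G).
\]
By inclusion-exclusion, \eqref{eqn:product} is the sum of $w(G)$ over those
$G\in\Omega$ which are fixed by none of the $e_i$. As $\Gamma$ is abelian, this
set is a union of orbits. The function $w$ is constant on each orbit, so
Lemma~\ref{lem:orbit} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kummer}}

The particular invariant $w$ enters through the ideal
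\[
\cN_w=\{r\in R:\Lambda_w(rR)=0\}.
\]

\begin{lemma}\label{lem:null}
Let $r=\sum_Ba_Bx_B$ be a linear form. If $\sum_Ba_B\,w(A[B])=0$ for every
context $A$ with $U\subset A\setminus\{*\}$, then $r\in\cN_w$.
\end{lemma}

\begin{proof}
Let $M$ be a monomial. Contracting the module $B$ to a point gives
$\Lambda_w(Mx_B)=\sum_Aw(A[B])$, where $A$ runs over a finite set of contexts
which depends on $M$ but not on $B$. Hence $\Lambda_w(Mr)=0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $c,c_0,\dots,c_\ell\in\OO$ satisfy $c+\sum_ic_i\phi^i(x)\in\cN_w$, and put
$P(X)=c+\sum_ic_iX^{p^i}$. Then
\[
\Lambda_w\big(P(x)^kR\big)\subset p^{\ceil{k/2}}\OO\qquad(k\in\NN).
\]
The same holds for every polynomial congruent to $P$ modulo $p$. If
$U=\varnothing$, then each of these polynomials satisfies \eqref{eqn:kummer}.
\end{lemma}

\begin{proof}
For a linear form $r=\sum a_Bx_B$ with integer coefficients we have
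\[
r^p\equiv\sum a_B^px_B^p\equiv\sum a_B\phi(x_B)=\phi(r)\pmod J.
\]
Each $\phi^i(x)$ is such a form, so $x^{p^i}\equiv\phi^i(x)\pmod J$ by
induction. Thus $P(x)\in J+\cN_w$. Since $p\in J$, this remains true if $P$ is
changed modulo $p$. Hence $P(x)^kR\subset J^k+\cN_w$, and
Proposition~\ref{prop:universal} applies. When $U=\varnothing$, equation
\eqref{eqn:moments} gives $(P(E)^kf_w)(n)=\Lambda_w(P(x)^kx^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
Write $\phi^i(x)=\sum_Ba_{i,B}x_B$. The $\ell+1$ vectors
\[
\Big(\sum_Ba_{i,B}\,w(A[B])\Big)_A\qquad(0\leq i\leq\ell)
\]
lie in the column space of a matrix of rank $\ell$. They therefore satisfy a
linear relation, whose coefficients $c_0,\dots,c_\ell$ we scale so that
$\max_i|c_i|=1$. By Lemma~\ref{lem:null} we have $\sum_ic_i\phi^i(x)\in\cN_w$.
Lemma~\ref{lem:criterion} shows that the primitive polynomial
$P=\sum_ic_iX^{p^i}$ satisfies \eqref{eqn:kummer}.

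If $w$ is integer-valued, take the $c_i$ to be coprime integers. After
multiplying them by a suitable integer prime to $p$, the polynomial $P$ is
congruent modulo $p$ to a monic polynomial of no larger degree.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic interpolation}\label{sec:interp}

In this section we turn the congruences into power series, and then prove the
converse. The first step follows the classical link between decay of finite
differences and local analyticity \cite{Amice}. We give the argument in full
because we need it with a parameter and with control of the constants. Let
$\BB$ denote either $\CC_p$ or $\CC_p\langle z\rangle$.

\begin{proposition}\label{prop:interp}
Let $P\in\OO[X]$ be primitive, let $0<\rho<1$, and let $f\colon\NN\to\BB$
satisfy
\begin{equation}\label{eqn:K}
\|P(E)^kf\|\leq C\rho^k\qquad(k\in\NN).
\end{equation}
Choose $m$ prime to $p$ such that every nonzero root of $\bar P$ is an $m$th
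root of unity. There are an integer $h=mp^e$, depending only on $P$, $\rho$ and
$m$, and series $F_0,\dots,F_{h-1}\in\BB\langle u\rangle$ of norm at most $C$,
such that
\[
\|f(a+hu)-F_a(u)\|\leq Cp^{-u}\qquad(0\leq a<h,\ u\in\NN).
\]
If $\bar P(0)\neq0$, then $f(a+hu)=F_a(u)$. If the values of $f$ have
coefficients in $\QQ_p$, then so do the $F_a$.
\end{proposition}

Such an $m$ exists because $\OO/\mm$ is an algebraic closure of $\FF_p$.

\subsection{Proof of Theorem~\ref{thm:main}}

The proposition is deduced from the next two lemmas.

\begin{lemma}\label{lem:split}
Let $Q_1,\dots,Q_r\in\OO[X]$ generate pairwise comaximal ideals, and let $Q$ be
their product. If $\|Q(E)^kf\|\leq C\theta^k$ for all $k$, where $0<\theta<1$,
then $f=g_1+\dots+g_r$ with $\|Q_i(E)^kg_i\|\leq C\theta^k$ for all $i$ and
$k$. If the $Q_i$ lie in $\ZZ_p[X]$, are pairwise comaximal there, and $f$ has
coefficients in $\QQ_p$, then so do the $g_i$.
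\end{lemma}

\begin{proof}
By the Chinese remainder theorem, choose polynomials $\epsilon_{i,k}$ with
$\epsilon_{i,k}\equiv\delta_{ij}\pmod{Q_j^k}$ for all $j$. In the situation of
the last sentence, choose them over $\ZZ_p$. The three polynomials
\[
\epsilon_{i,k+1}-\epsilon_{i,k},\qquad 1-\sum_i\epsilon_{i,k},\qquad
Q_i^k\epsilon_{i,k}
\]
are divisible by $Q^k$. The first shows that $g_i=\lim_k\epsilon_{i,k}(E)f$
exists and that $\|g_i-\epsilon_{i,k}(E)f\|\leq C\theta^k$. The second then
gives $\sum_ig_i=f$, and the third gives $\|Q_i(E)^kg_i\|\leq C\theta^k$.
\end{proof}

\begin{lemma}\label{lem:newton}
Suppose $\|(E^h-1)^kg\|\leq C\theta^k$ for all $k$, where
$0<\theta<p^{-1/(p-1)}$. Then for each $a\in\NN$ the function
$u\mapsto g(a+hu)$ is given by a series in $\BB\langle u\rangle$ of norm at
most $C$. This series has coefficients in $\QQ_p$ if $g$ does.
\end{lemma}

\begin{proof}
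Put $c_k=((E^h-1)^kg)(a)$. Newton's formula reads
\[
g(a+hu)=\sum_{k\geq0}\frac{c_k}{k!}\,u(u-1)\cdots(u-k+1).
\]
Since $v_p(k!)\leq k/(p-1)$, the norm of the $k$th term is at most
$C(\theta p^{1/(p-1)})^k$. The sum therefore converges in
$\BB\langle u\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interp}]
Choose $t$ with $p^t\geq\deg P$ and put $Y=X^{mp^t}$. The reduction of $Y^2-Y$
is $(X^{2m}-X^m)^{p^t}$, which is divisible by $\bar P$. Hence $Y^2-Y$ lies in
an ideal $\fa=(P,\varpi)$ of $\OO[X]$ with $\varpi\in\mm$, and we may assume
$|\varpi|\geq\max(\rho,|p|)$. By \eqref{eqn:K},
\begin{equation}\label{eqn:ideal}
\|Q(E)f\|\leq C|\varpi|^j\qquad\text{for all }Q\in\fa^j.
\end{equation}
As $p\in\fa$, a congruence $\alpha\equiv\beta\pmod{\fa^j}$ with $j\geq1$
implies $\alpha^p\equiv\beta^p\pmod{\fa^{j+1}}$. Choose $N$ with
$|\varpi|^{N+1}\leq p^{-2}$ and put $h=mp^{t+N}$. Then
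$X^{2h}-X^h\in\fa^{N+1}$, so
\[
\big\|E^{hk}(E^h-1)^kf\big\|\leq Cp^{-2k}\qquad(k\in\NN).
\]
Apply Lemma~\ref{lem:split} to the factors $X^h$ and $X^h-1$. We obtain
$f=g_1+g_2$ with
\[
\|g_1(a+hu)\|\leq Cp^{-2u},\qquad\|(E^h-1)^kg_2\|\leq Cp^{-2k}.
\]
Lemma~\ref{lem:newton}, applied to $g_2$, gives the series $F_a$.

If $\bar P(0)\neq0$, then $\bar P$ divides $\bar Y-1$, and we may choose
$\varpi$ so that $Y-1\in\fa$. Then $X^h-1\in\fa^{N+1}$, and
Lemma~\ref{lem:newton} applies to $f$ itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class has finite rank by Lemma~\ref{lem:types}. By
Theorem~\ref{thm:kummer}, its counting function satisfies \eqref{eqn:K} with
$C=1$ and $\rho=p^{-1/2}$. Now apply Proposition~\ref{prop:interp}.
\end{proof}

\begin{remark}
Only finite rank was used. Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} therefore also hold for classes defined with modular
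counting quantifiers, such as Eulerian graphs, which have finite rank by
\cite{FM03}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $u\in\NN$, the congruence \eqref{eqn:main} gives
\begin{equation}\label{eqn:limit}
F_a(u)=\lim_{N\to\infty}f\big(a+h(u+p^N)\big).
\end{equation}
If $f$ is continuous, this limit is $f(a+hu)$. The continuous extension of $f$
then agrees with $s\mapsto F_a((s-a)/h)$ on $a+h\NN$, and hence on its closure
$a+h\ZZ_p$. This proves (a). If $v_p(f(n))\to\infty$, then \eqref{eqn:limit}
shows that every $F_a$ vanishes, and (b) follows from \eqref{eqn:main}.

For (c) we may assume $F_a\neq0$. By Strassmann's theorem, a nonzero element of
$\ZZ_p\langle u\rangle$ has finitely many zeros in $\ZZ_p$. We can thus write
$F_a(u)=T(u)\prod_{i=1}^r(u-\xi_i)$, where $T\in\ZZ_p\langle u\rangle$ has no
zero in $\ZZ_p$. The function $\pi=v_p\circ T$ is locally constant on $\ZZ_p$,
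hence periodic on $\NN$. The asserted formula holds whenever
$v_p(F_a(u))<u$. If this inequality fails and $u$ is large, then $r\geq1$ and
$v_p(u-\xi_i)\geq u/(2r)$ for some $i$. Two such integers $u<u'$ with the same
$i$ satisfy $u'-u\geq p^{u/(2r)}$. There are therefore $O(\log^*N)$ of them up
to $N$.
\end{proof}

\subsection{The converse}

To realize a given sequence we need structures which have few modules, but
whose number of labellings is not very divisible by $p$. Let $b$ be a power of
$p$. Define a digraph $L_k$ on $k$ points as follows. Divide the points into
layers $W_1,W_2,\dots$ of size $b$, except that the last may be smaller. Put a
loop at each point, and an arc from each point of $W_i$ to each point of
$W_{i+1}$. Let $L_{k,l}$ consist of $L_k$ and $l$ isolated points without
loops.

\begin{lemma}\label{lem:layers}
The number $N_k$ of structures on $[k]$ isomorphic to $L_k$ satisfies
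$v_p(N_k)\leq k/b$. Moreover, for any $\zeta,t_0,t_1,\ldots\in\CC_p$, the
invariant defined by $w(L_{k,l})=t_k\zeta^l$, and by $w=0$ on all other
digraphs, has rank at most $2b+2$.
\end{lemma}

\begin{proof}
The automorphisms of $L_k$ are the permutations which preserve every layer. If
$k=jb+r$ with $0\leq r<b$, it follows that $N_k=k!/(b!^j\,r!)$. Legendre's
formula gives $v_p(N_k)=v_p(j!)\leq k/b$.

Next we show that a module $W$ of $L_k$ which meets two layers is all of $L_k$.
Let $v\in W\cap W_i$, and let $v'\in W$ lie in another layer. A point of
$W_{i+1}\setminus W$ would receive an arc from $v$ but not from $v'$. Thus
$W_{i+1}\subset W$, and likewise $W_{i-1}\subset W$. So $W$ contains every
layer adjacent to a layer that it meets, which proves the assertion.

Now consider the row $B\mapsto w(A[B])$ of a context $A$. Suppose first that no
point of $A\setminus\{*\}$ has a loop. If all these points are isolated in $A$,
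the row is $\zeta^{|A|-1}w(B)$; otherwise it is zero. Such rows span a space of
dimension at most one.

Suppose instead that some point of $A\setminus\{*\}$ has a loop. If $A[B]$ is
isomorphic to some $L_{k',l'}$, then the looped points of $B$ form a proper
module of $L_{k'}$, so they lie in one layer. Hence the row is supported on the
structures $B=L_{k,l}$ with $k\leq b$. For $l\geq1$ we also have
\[
w(A[L_{k,l}])=\zeta^{l-1}w(A[L_{k,1}]).
\]
Indeed, both sides vanish if $*$ is joined to another point of $A$, and
otherwise the two digraphs differ by $l-1$ isolated points without loops. These
rows are therefore linearly determined by their entries in the $2b+1$ columns
$L_{k,l}$ with $k\leq b$, $l\leq1$ and $k+l\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
After scaling the invariant, (a)$\Rightarrow$(b) is Theorem~\ref{thm:kummer}.
The implication (b)$\Rightarrow$(c) is Proposition~\ref{prop:interp}.

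Assume (c), and enlarge $C$ so that it bounds the norms of the $F_a$. Put
$g(a+hu)=F_a(u)$. The operator $F(u)\mapsto F(u+p)-F(u)$ has norm at most
$p^{-1}$ on $\CC_p\langle u\rangle$. Hence
\[
\|(E^{ph}-1)^kg\|\leq Cp^{-k},\qquad\|E^{hk}(f-g)\|\leq Cp^{-k},
\]
and (b) holds with $P=X^h(X^{ph}-1)$.

Assume (b). Replacing $P$ by $XP$, we may suppose that $\bar P$ is not
constant. Let $\zeta_1,\dots,\zeta_r\in\OO$ lift the distinct roots of
$\bar P$, and put $Q=\prod_i(X-\zeta_i)$. Then $Q^{\deg P}$ lies in an ideal
$(P,\varpi)$ with $\rho\leq|\varpi|<1$. As in \eqref{eqn:ideal}, this gives
$\|Q(E)^kf\|\leq C'\theta^k$ for some $C'$ and some $\theta<1$. The factors
$X-\zeta_i$ are pairwise comaximal, and a sum of bounded invariants of digraphs
of finite rank is again such an invariant. By Lemma~\ref{lem:split} we may
therefore assume that
\[
\|(E-\zeta)^kf\|\leq C'\theta^k\qquad(k\in\NN)
\]
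for a single $\zeta\in\OO$. Put $c_k=((E-\zeta)^kf)(0)$. Choose a power $b$ of
$p$ with $\theta\leq p^{-1/b}$, and let $w$ be the invariant of
Lemma~\ref{lem:layers} with $t_k=c_k/N_k$. It has finite rank and satisfies
$|w|\leq C'$. There are $\binom nkN_k$ copies of $L_{k,n-k}$ on $[n]$, so
\[
f_w(n)=\sum_{k=0}^n\binom nkc_k\zeta^{n-k}
=\big(((E-\zeta)+\zeta)^nf\big)(0)=f(n).
\]
This proves (a).

Finally, by compactness a locally analytic function on $\ZZ_p$ satisfies (c),
with $h$ a power of $p$ and with no error. Conversely, a continuous function
satisfying (c) is locally analytic by the proof of
Corollary~\ref{cor:main}(a).
\end{proof}

\section{Interpolation in two variables}\label{sec:twovar}

In this section we prove Theorem~\ref{thm:twovar}. We cannot simply apply
Theorem~\ref{thm:kummer} to the weight $y^{s(G)}$, whose rank is in general
infinite. Instead we expand it around $y=\eta$. The $j$th coefficient involves
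at most $dj$ named points, and each named point costs only one factor of $P$.

Call a $d$-element subset \defn{marked} if it satisfies $\psi$. For a finite
set $U$ and $j\in\NN$, let $\nu_{U,j}(G)$ be the number of $j$-element families
of marked subsets of $G$ whose union is $U$. This vanishes unless $|U|\leq dj$.
For $\eta\in\ZZ_p$ with $\eta^p=\eta$, define a $U$-invariant by
\[
w_{U,j,\eta}(G)=
\begin{cases}
\nu_{U,j}(G)\,\eta^{s(G)-j}&\text{if $G\in\cC$ and $\nu_{U,j}(G)\neq0$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:uniform}
There is a single primitive polynomial $P\in\ZZ[X]$ such that
\[
\Lambda_w\big(P(x)^kR\big)\subset p^{\ceil{k/2}}\OO
\]
for all $k$ and all the invariants $w=w_{U,j,\eta}$.
\end{lemma}

\begin{proof}
Let $q$ bound the quantifier ranks of $\psi$ and of a sentence defining $\cC$.
For a $q$-type $\tau$ and $1\leq e\leq d$, let $n_{\tau,e}(B)$ be the number of
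$e$-element subsets $S\subset B$ for which $(B,S)$ has type $\tau$. Call two
natural numbers equivalent if both are zero, or if both are positive and they
are congruent modulo $p-1$. This relation respects addition, and $\eta^n$
depends only on the class of $n$. Define the \defn{profile} of $B$ to be the
$q$-type of $(B,\varnothing)$ together with the classes of all the numbers
$n_{\tau,e}(B)$. There are finitely many profiles, say $\ell$.

Fix a context $A$ with $U\subset A\setminus\{*\}$. We claim that
$w_{U,j,\eta}(A[B])$ depends only on the profile of $B$. Let $s_0$ and $s_1$
count the marked subsets of $A[B]$ which avoid $B$ and which meet $B$,
respectively. By Lemma~\ref{lem:types}, the $q$-type of $(B,\varnothing)$
determines $s_0$, the number $\nu_{U,j}(A[B])$, and whether $A[B]\in\cC$. By
the same lemma, $s_1$ is a linear combination of the $n_{\tau,e}(B)$ with
coefficients in $\NN$ depending only on $A$. So the profile determines
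$\eta^{s_1}$. If $\nu_{U,j}(A[B])\neq0$, then $s_0\geq j$ and
$\eta^{s(A[B])-j}=\eta^{s_0-j}\eta^{s_1}$. This proves the claim.

By linear dependence in $\ZZ^\ell$, there are coprime integers
$c_0,\dots,c_\ell$ such that, in the linear form $\sum_ic_i\phi^i(x)$, the
coefficients of the variables of any given profile add up to zero. By the claim
and Lemma~\ref{lem:null}, this form lies in $\cN_w$ for every
$w=w_{U,j,\eta}$. Lemma~\ref{lem:criterion} applies with
$P=\sum_ic_iX^{p^i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twovar}]
Fix $\eta$ and write $\Lambda_{i,j}$ for the functional attached to
$w_{[i],j,\eta}$. We have $\binom{s(G)}j=\sum_{U\subset G}\nu_{U,j}(G)$. The
binomial theorem and \eqref{eqn:moments} therefore give
\[
f(n;\eta+pz)=\sum_{j\geq0}p^jz^jg_j(n),
\qquad
g_j(n)=\sum_{i=0}^{dj}\binom ni\Lambda_{i,j}(x^{n-i}),
\]
where terms with $i>n$ are zero. Let $D_i=\frac1{i!}(d/dX)^i$, so that
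$D_iX^n=\binom niX^{n-i}$. By linearity,
\[
\big(P(E)^kg_j\big)(n)=\sum_{i=0}^{dj}
\Lambda_{i,j}\Big(\big(D_i(X^nP^k)\big)(x)\Big).
\]
The rule $D_i(QQ')=\sum_tD_t(Q)D_{i-t}(Q')$ shows that $D_i(X^nP^k)$ is
divisible by $P^{k-i}$ in $\ZZ[X]$ whenever $i\leq k$. With $P$ as in
Lemma~\ref{lem:uniform}, we conclude that
\[
v_p\Big(p^j\big(P(E)^kg_j\big)(n)\Big)
\geq j+\tfrac12\max(0,k-dj)\geq\frac k{2d}.
\]
Thus the sequence $n\mapsto f(n;\eta+pz)$, with values in
$\BB=\CC_p\langle z\rangle$, satisfies \eqref{eqn:K} with $C=1$ and
$\rho=p^{-1/(2d)}$. Proposition~\ref{prop:interp} gives the series
$F_{a,\eta}$. The integer $h$ is the same for every $\eta$, because $P$ and
$\rho$ are.
\end{proof}

\section{Posets, planar graphs and \texorpdfstring{$m$}{m}-values}

In this section we compute $P$ in the cases announced in the introduction. Each
computation finds a relation among $1,x,\phi(x),\phi^2(x),\dots$ modulo $\cN_w$
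and then applies Lemma~\ref{lem:criterion}. We take $\Sigma=\{0,1\}$.

\subsection{Classes closed under substitution}

\begin{proposition}\label{prop:rankone}
Suppose that $\cC$ contains exactly one structure $o$ on one point, and that
$A[B]\in\cC$ if and only if $A[o]\in\cC$ and $B\in\cC$. Let $\kappa$ be the
number of circulants on $\FF_p$ which belong to $\cC$. Then the counting
function of $\cC$ satisfies \eqref{eqn:kummer} with $P=X^p-\kappa X$.
\end{proposition}

\begin{proof}
Let $w$ be the indicator function of $\cC$. By Lemma~\ref{lem:null}, modulo
$\cN_w$ we have $x_B\equiv x_o$ for $B\in\cC$ and $x_B\equiv0$ otherwise. Hence
$x\equiv x_o$ and $\phi(x)\equiv\kappa x_o$, so $\phi(x)-\kappa x\in\cN_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Strict partial orders and acyclic digraphs both satisfy the hypothesis of
Proposition~\ref{prop:rankone}. A circulant with an arc contains a directed
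cycle, so $\kappa=1$. Thus $P=X(X^{p-1}-1)$, which is the stated congruence.

Apply Lemma~\ref{lem:split} to the factors $X$ and $X^{p-1}-1$, with $C=1$ and
$\theta=p^{-1/2}$. We obtain $f=g_1+g_2$, where $g_1(n)\in\QQ_p$ has valuation
at least $n/2$ and $\|(E^{p-1}-1)^kg_2\|\leq p^{-k/2}$. If $p\geq5$, then
$\theta<p^{-1/(p-1)}$, so Lemma~\ref{lem:newton} applies to $g_2$ with
$h=p-1$.
\end{proof}

\begin{example}[Posets]
The numbers of labelled posets are
\[
(f(n))=(1,\,1,\,3,\,19,\,219,\,4231,\,130023,\,\ldots).
\]
For $p=3$ and $k=n=2$ we get $f(2)-2f(4)+f(6)=129588$, which is divisible by
$3$ but not by $9$. So the exponent $\ceil{k/2}$ cannot be replaced by $k$.
\end{example}

\begin{example}[Perfect graphs]
Induced subgraphs of perfect graphs are perfect, and substituting a perfect
graph for a vertex of a perfect graph preserves perfection \cite{Lovasz}. So
Proposition~\ref{prop:rankone} applies. The independence number $\alpha$ and
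clique number $\omega$ of a perfect circulant on $\FF_p$ satisfy
$\alpha\omega\leq p$ by vertex-transitivity, and $\alpha\omega\geq p$ by
perfection. Such a circulant is therefore complete or edgeless. Hence
$P=X^p-2X$ for every prime $p$.
\end{example}

\subsection{Minor-closed classes}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
A proper minor-closed class $\cC$ has finitely many excluded minors
\cite{RobSey}, so it is definable. There is also an integer $t$ such that no
member of $\cC$ has $K_{t,t}$ as a subgraph. Let $w$ be the indicator function
of $\cC$, and write $jB$ for the disjoint union of $j$ copies of $B$.

Suppose $|B|\geq t$. The terms of $\phi^i(x_B)$ correspond to the structures
$\sigma_i[\cdots\sigma_1[B]\cdots]$. If some $\sigma_j$ is not identically
zero, such a structure either is not a graph or contains $K_{t,t}$, so its
column is zero. By Lemma~\ref{lem:null},
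\[
\phi^i(x_B)\equiv x_{p^iB}\pmod{\cN_w}.
\]
Choose $e$ with $p^e\geq t$ and write $\phi^e(x)=\sum_Ba_Bx_B$, a finite sum
over structures with $p^e$ points. Then
\begin{equation}\label{eqn:towers}
\phi^{e+i}(x)\equiv\sum_Ba_B\,x_{p^iB}\pmod{\cN_w}.
\end{equation}
As $\cC$ is closed under deleting vertices, the columns $(w(A[jB]))_A$ are
entrywise nonincreasing in $j$. There are only finitely many distinct columns,
so they are eventually constant. By \eqref{eqn:towers},
$\phi^{N+1}(x)-\phi^N(x)\in\cN_w$ for large $N$, and we may take
$P=X^{p^{N+1}}-X^{p^N}$. The roots of $\bar P$ lie in $\FF_p$, so
Proposition~\ref{prop:interp} applies with $m=p-1$.

For planar graphs we have $t=3$. We claim that, for $|B|\geq3$, the column of
$jB$ is constant for $j\geq2$. Suppose $A[2B]$ is planar. Then $*$ has at most
two neighbours in $A$. If it has at most one, then $A[jB]$ is obtained by
gluing planar graphs along at most one vertex, and is planar. If it has two
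neighbours $v$ and $v'$, then the graph $A[B]+vv'$ is a minor of $A[2B]$, since
a vertex of the second copy of $B$ can be contracted into $v$. Gluing $j$
copies of this planar graph along the edge $vv'$ gives a planar graph
containing $A[jB]$. This proves the claim.

When $p$ is odd we may take $e=1$, and \eqref{eqn:towers} gives
$\phi^3(x)-\phi^2(x)\in\cN_w$. Thus $P=X^{p^3}-X^{p^2}$, which is the stated
congruence.
\end{proof}

\subsection{Functions with integral \texorpdfstring{$m$}{m}-values}

\begin{proof}[Proof of Theorem~\ref{thm:mvalues}]
If $G$ is the digraph of a permutation with cycle lengths $k_1,\dots,k_r$, put
$w(G)=m_{k_1}\cdots m_{k_r}$. Put $w(G)=0$ for all other digraphs. The
exponential formula says that $f=f_w$.

In the digraph of a permutation all in-degrees and out-degrees equal one, so no
arc joins a module with at least two points to its complement. Therefore
$\Lambda_w(Mx_B)=w(B)\Lambda_w(M)$ for every monomial $M$ when $|B|\geq2$; that
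is, $x_B-w(B)\in\cN_w$. The circulants on $\FF_p$ which are permutations are
the identity and the $p-1$ nontrivial translations. Hence
\[
\phi(x)-\gamma\in\cN_w,\qquad\text{where }\gamma=m_1^p+(p-1)m_p.
\]
By Lemma~\ref{lem:criterion}, $f$ satisfies \eqref{eqn:kummer} with
$P=X^p-\gamma$. Note that $\gamma\equiv m_1^p-m_p\pmod\mm$.

If $\bar\gamma=1$, then $\bar P=(X-1)^p$. Proposition~\ref{prop:interp} applies
with $m=1$ and with no error, so $f$ extends to a locally analytic function on
$\ZZ_p$. Such a function is continuous. Finally, suppose $f$ is continuous. The
case $k=1$ of \eqref{eqn:kummer} gives $f(p^{N+1})\equiv\gamma^{p^N}\pmod p$,
while $f(p^{N+1})\to f(0)=1$. So $\bar\gamma^{p^N}=1$ for large $N$, and
$\bar\gamma=1$.
\end{proof}

\subsection{Limits of the theorem and some questions}

The restriction to unary and binary relations in Theorem~\ref{thm:main} is
necessary. Fischer and Makowsky \cite{FM22} give a first-order property of one
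ternary relation whose counting function is not eventually periodic modulo $2$.
Definability also cannot be replaced by closure under induced subgraphs.

\begin{example}[Hereditary classes]
For $r\geq5$, form $G_r$ from a cycle of length $r$ by replacing its vertices
with independent sets of sizes $1,p,\dots,p^{r-1}$. It has
$n_r=1+p+\dots+p^{r-1}$ vertices and $n_r!/\prod_{i<r}(p^i)!$ labellings, a
number prime to $p$. Every induced cycle of $G_r$ of length at least five has
length $r$, so no $G_r$ is an induced subgraph of another.

For $I\subset\{5,6,\dots\}$, let $\cC_I$ be the class of graphs with no induced
$G_r$ for $r\in I$. If $r$ is the least integer at which $I$ and $I'$ differ,
then on $n_r$ points the classes $\cC_I$ and $\cC_{I'}$ differ exactly by the
copies of $G_r$. The counting functions of these classes thus give uncountably
many sequences modulo $p$. Only countably many of them can be eventually
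periodic.
\end{example}

Our results say nothing about the arithmetic nature of the values of $f_p$. For
derangements, $f_p(-1)$ equals $-\sum_{k\geq0}k!$, and Schikhof's question
\cite[p.~17]{Schikhof} of whether this number is rational remains open. Are the
values $f_p(n)$ attached to posets or to planar graphs irrational? For these
two classes, is the exceptional set in Corollary~\ref{cor:main}(c) finite?
Finally, do the values of $f_p$ at negative integers have a combinatorial
meaning?

\begin{thebibliography}{99}

\bibitem{Amice}
Y.~Amice, \emph{Interpolation $p$-adique},
Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem{Barsky}
D.~Barsky, \emph{Analyse $p$-adique et suites classiques de nombres},
S\'em. Lothar. Combin. \textbf{5} (1981), B05b.

\bibitem{BS}
C.~Blatter and E.~Specker, \emph{Recurrence relations for the number of labeled
structures on a finite set}, in: Logic and Machines: Decision Problems and
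Complexity, Lecture Notes in Comput. Sci. 171, Springer, 1984, 43--61.

\bibitem{Borevich}
Z.~I. Borevich, \emph{Periodicity of residues of the number of finite labeled
$T_0$-topologies}, Zap. Nauchn. Sem. LOMI \textbf{114} (1982), 32--36; English
translation in J. Soviet Math. \textbf{27} (1984), 2851--2854.

\bibitem{Buckingham}
P.~Buckingham, \emph{On $p$-adic incomplete Mellin transforms and $p$-adic
incomplete gamma-functions}, arXiv:2512.12535.

\bibitem{FFM}
Y.~Filmus, E.~Fischer and J.~A. Makowsky, \emph{Effective MC-finiteness},
arXiv:2502.10212.

\bibitem{FM03}
E.~Fischer and J.~A. Makowsky, \emph{The Specker--Blatter theorem revisited},
in: Computing and Combinatorics, Lecture Notes in Comput. Sci. 2697, Springer,
2003, 90--101.

\bibitem{FM22}
E.~Fischer and J.~A. Makowsky, \emph{Extensions and limits of the
Specker--Blatter theorem}, arXiv:2206.12135.

\bibitem{Gessel84}
I.~M. Gessel, \emph{Combinatorial proofs of congruences}, in: Enumeration and
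Design, Academic Press, 1984, 157--197.

\bibitem{Gessel03}
I.~M. Gessel, \emph{Applications of the classical umbral calculus},
Algebra Universalis \textbf{49} (2003), 397--434.

\bibitem{Kallat}
A.~Kallat, \emph{A $p$-adic valuation calculus for permutations with restricted
cycle lengths}, arXiv:2610.40342.

\bibitem{Libkin}
L.~Libkin, \emph{Elements of Finite Model Theory}, Springer, 2004.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Normal hypergraphs and the perfect graph conjecture},
Discrete Math. \textbf{2} (1972), 253--267.

\bibitem{Nishibuchi}
Y.~Nishibuchi, \emph{A unified framework for $p$-adic congruences and $p$-adic
interpolations of sequences}, arXiv:2610.11648.

\bibitem{OR}
A.~O'Desky and D.~H. Richman, \emph{Derangements and the $p$-adic incomplete
gamma function}, arXiv:2012.04615.

\bibitem{RobSey}
N.~Robertson and P.~D. Seymour, \emph{Graph minors. XX. Wagner's conjecture},
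J. Combin. Theory Ser. B \textbf{92} (2004), 325--357.

\bibitem{RS}
G.-C. Rota and B.~E. Sagan, \emph{Congruences derived from group action},
European J. Combin. \textbf{1} (1980), 67--76.

\bibitem{Sagan}
B.~E. Sagan, \emph{Congruences via abelian groups},
J. Number Theory \textbf{20} (1985), 210--237.

\bibitem{Schikhof}
W.~H. Schikhof, \emph{Ultrametric Calculus}, Cambridge University Press, 1984.

\bibitem{Specker}
E.~Specker, \emph{Application of logic and combinatorics to enumeration
problems}, in: Trends in Theoretical Computer Science, Computer Science Press,
1988, 141--169.

\end{thebibliography}

\end{document}
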